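\documentclass{article}

\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{titlesec}
\titleformat*{\section}{\large\bfseries}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\nonM}{\mathrm{non}(\mathcal{M})}
\newcommand{\covM}{\mathrm{cov}(\mathcal{M})}
\newcommand{\cat}{{}^\frown}
\newcommand{\res}{\upharpoonright}
\DeclareMathOperator{\dom}{dom}

\title{\Large \textbf{Small mad families and large cofinitary groups}}
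\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\renewcommand{\abstractname}{\vspace{-\baselineskip}}

\maketitle

\begin{abstract}
\noindent \textit{Abstract.} We compare the almost disjointness number with its variants for functions and permutations. We prove Con($\aleph_1<\mathfrak{a}<\nonM<\mathfrak{a}_g$), which settles a question of Fischer and Mej\'ia \cite{FM}. The three cardinals can take arbitrary regular values in this order, and no large cardinals are needed. In the same model $\mathfrak{a}_e=\mathfrak{a}_p=\mathfrak{a}_s=2^{\aleph_0}$, and every mad family has size $\mathfrak{a}$ or $2^{\aleph_0}$.
\end{abstract}

\section{Introduction}

Two sets $A,B\in[\omega]^\omega$ are \textit{almost disjoint} if $A\cap B$ is finite. A \textit{mad family} is an infinite family of pairwise almost disjoint sets which is maximal with this property, and the \textit{almost disjointness number} $\mathfrak{a}$ is the least size of a mad family. Several variants of $\mathfrak{a}$ arise when the members of the family are required to be functions.

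\begin{defn}
Two functions $f,g\in\omega^\omega$ are \textit{eventually different} if their graphs are almost disjoint. A group of permutations of $\omega$ is \textit{cofinitary} if its members are pairwise eventually different. We consider the following cardinals.
\begin{itemize}
\item $\mathfrak{a}_e$, the least size of a maximal family of pairwise eventually different functions.
\item $\mathfrak{a}_p$, the least size of a maximal family of pairwise eventually different permutations.
\item $\mathfrak{a}_g$, the least size of a maximal cofinitary group.
\item $\mathfrak{a}_s$, the least size of a maximal family of pairwise almost disjoint infinite partial functions from $\omega$ to $\omega$.
\end{itemize}
\end{defn}

We write $\mathcal{M}$ for the meager ideal, $\mathfrak{p}$ for the pseudo-intersection number, and $\mathfrak{b},\mathfrak{d}$ for the unbounding and dominating numbers; our reference for these notions is \cite{Blass}. Every set of fewer than $\nonM$ functions admits a function eventually different from all its members, so $\nonM\leq\mathfrak{a}_e,\mathfrak{a}_s$. Brendle, Spinas and Zhang \cite{BSZ} proved that also $\nonM\leq\mathfrak{a}_p,\mathfrak{a}_g$. These inequalities are collected in Figure \ref{diagram}.

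\begin{figure}[h!]
\centering
\begin{tikzpicture}
\node (w) at (0,0) {\small $\aleph_1$};
\node (p) at (1.5,0) {\small $\mathfrak{p}$};
\node (b) at (3,0) {\small $\mathfrak{b}$};
\node (a) at (5,0.8) {\small $\mathfrak{a}$};
\node (n) at (6.2,-0.8) {\small $\nonM$};
\node (s) at (9.2,0.8) {\small $\mathfrak{a}_s$};
\node (g) at (9.2,-0.8) {\small $\mathfrak{a}_e,\mathfrak{a}_p,\mathfrak{a}_g$};
\node (c) at (11.7,0) {\small $2^{\aleph_0}$};
\foreach \i/\j in {w/p,p/b,b/a,b/n,a/s,n/s,n/g,s/c,g/c} \draw[thick,->] (\i) -- (\j);
\draw[double] (4.1,-1.7) -- (6.9,1.3);
\draw[double] (7.6,-1.7) -- (7.6,1.3);
\node at (2.3,-1.5) {\small $\theta$};
\node at (6,-1.5) {\small $\mu$};
\node at (10,-1.5) {\small $\lambda$};
\end{tikzpicture}
\caption{\small Arrows stand for $\leq$. In the model of Theorem \ref{main}, the cardinals from $\mathfrak{p}$ onwards take the values $\theta<\mu<\lambda$ as indicated.}
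\label{diagram}
\end{figure}

Shelah \cite{Sh} introduced iterations along templates in order to prove Con($\mathfrak{d}<\mathfrak{a}$). In his model $\nonM<\mathfrak{a}=2^{\aleph_0}$. By iterating eventually different forcing along the same template, Brendle \cite{Br02} obtained Con($\mathfrak{a}=\aleph_1<\nonM<\mathfrak{a}_g$). Later, Fischer and T\"ornquist \cite{FT} used templates to give $\mathfrak{a}_g$ countable cofinality, Mej\'ia \cite{Me15} extended the method to non-definable iterands, and Fischer and Mej\'ia \cite{FM} used such iterands to make $\mathfrak{p}$ larger than $\aleph_1$ in Shelah's model. In \cite[Section 7]{FM} they asked whether the value $\aleph_1$ can be avoided in Brendle's result, that is, whether
\[
\aleph_1<\mathfrak{a}<\nonM<\mathfrak{a}_g
\]
is consistent. We show that it is. Given uncountable regular cardinals $\theta<\mu<\lambda$, we force $\mathfrak{a}=\theta$, $\nonM=\mu$ and $\mathfrak{a}_g=\lambda$. The forcing must destroy all mad families of size less than $\theta$, preserve one of size $\theta$, and remain symmetric enough for an isomorphism-of-names argument at all sizes between $\theta$ and $\lambda$. For $\theta=\aleph_1$ our model is only a variant of Brendle's.

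In section \ref{templates} we define a variant of Shelah's template and prove the symmetry property that we need. In section \ref{clopen} we iterate a $\sigma$-centered forcing along it. The general theory of such iterations is developed in \cite{Br02,Br05,Me15}, but for our iterand the proofs are short and we include them. In section \ref{mad} we find a mad family of size $\theta$ which survives the iteration. Section \ref{groups} contains the consistency results. There the iterands are chosen by recursion on the width of the template, an idea taken from \cite{FM}.

Throughout the paper $\theta<\mu<\lambda$ are uncountable regular cardinals, and the ground model $V$ satisfies
\begin{equation}\label{ground}
\mathfrak{p}=2^{\aleph_0}=\theta \qquad\text{and}\qquad \lambda^{\theta}=\lambda .
\end{equation}
In particular $\theta^{<\theta}=2^{<\theta}=\theta$. Such a model is obtained from a model of GCH by the usual forcing for Martin's axiom with $2^{\aleph_0}=\theta$.

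\section{Templates}\label{templates}

We begin with the underlying linear order.

\begin{defn}
An \textit{entry} is a pair $(\epsilon,\gamma)$ with $\epsilon\in\{-1,0,1\}$ and $\gamma<\lambda$. Its \textit{kind} is \textit{left}, \textit{middle} or \textit{right} according as $\epsilon$ is $-1$, $0$ or $1$. We order the entries and one additional symbol $*$ by
\[
\text{left entries}\;<\;*\;<\;\text{middle entries}\;<\;\text{right entries},
\]
where left entries decrease with $\gamma$, while middle and right entries increase with $\gamma$. Let $L$ be the set of nonempty finite sequences of entries such that
\begin{itemize}
\item the first entry is $(0,\alpha)$ for some $\alpha<\mu$;
\item the ordinals of the middle entries are strictly decreasing.
\end{itemize}
For $x,y\in L$, let $x<y$ if $x\cat *$ precedes $y\cat *$ lexicographically.
\end{defn}

A sequence counts as an extension of itself. For $r\in L$, the \textit{cone} $[r]=\{x\in L \,|\, r\subseteq x\}$ is convex. A \textit{child} of $r\in L\cup\{\emptyset\}$ is a point of $L$ obtained by appending one entry to $r$. The middle children of $r$ are the points $r\cat(0,\beta)$ with $\beta<d(r)$, where $d(r)$ is the ordinal of the last middle entry of $r$, and $d(\emptyset)=\mu$. For $\mu\leq\eta<\lambda$, let $L^\eta$ be the set of points all of whose ordinals are less than $\eta$.

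\begin{defn}
For $r\in L\cup\{\emptyset\}$ and $x\in L$, let $M(r,x)$ be the set of all $y<x$ which extend a middle child of $r$ that $x$ does not extend. Let $\J_x$ be the family of sets covered by finitely many points below $x$ together with finitely many sets $M(r,x)$. For $A,C\subseteq L$, write $C\prec A$ if $C\subseteq A$ and $C\in\J_x$ for some $x\in A$.
\end{defn}

Since cones are convex, $x<y$ implies $\J_x\subseteq\J_y$. Moreover, $M(r,x)$ has the form
\[
I(r,\alpha)=\bigcup_{\beta<\alpha}[r\cat(0,\beta)]
\]
for some $\alpha\leq d(r)$. It can meet a set $A$ only if $r$ is an initial segment of a point of $A$. Hence, if $|A|<\theta$, then $\J_x\cap\mathcal{P}(A)$ has a cofinal subfamily of size less than $\theta$.

\begin{lemma}\label{wf}
The relation $\prec$ is well-founded.
\end{lemma}
\begin{proof}
An infinite descending sequence yields points $x_0>x_1>\cdots$ such that $\{x_k \,|\, k>n\}\in\J_{x_n}$ for all $n$. Fix a nonprincipal ultrafilter on $\omega$. For each $n$ there is a set $I_n=M(r_n,x_n)=I(r_n,\alpha_n)$ such that $\{k \,|\, x_k\in I_n\}$ belongs to the ultrafilter. Choose $n$ with $\alpha_n$ minimal, and then $k$ with $x_k\in I_n$. Since $x_k\notin I_k$, we have $I_n\not\subseteq I_k$. Since $I_n\cap I_k\neq\emptyset$, one of $r_n,r_k$ extends the other.

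If $r_k\subsetneq r_n$, then $r_n\in I_k$, so $I_n\subseteq I_k$. If $r_k=r_n$, then $\alpha_k<\alpha_n$. If $r_n\subsetneq r_k$, then $r_k$ extends $r_n\cat(0,\beta)$ for some $\beta<\alpha_n$, so $\alpha_k\leq d(r_k)\leq\beta<\alpha_n$. All three cases are contradictory.
\end{proof}

An order-preserving bijection $h:A\to A'$ between subsets of $L$ is a \textit{template isomorphism} if $C\in\J_x\Leftrightarrow h[C]\in\J_{h(x)}$ for all $x\in A$ and $C\subseteq A$.

\begin{defn}\label{uniform}
For $\xi\leq\theta$, let $B_\xi\subseteq L$ have size less than $\theta$ and be closed under nonempty initial segments. Let $O_\xi$ be the set of ordinals occurring in $B_\xi$. The sequence $(B_\xi:\xi\leq\theta)$ is \textit{uniform} if
\begin{itemize}
\item all the $O_\xi$ have the same order type;
\item for each $k$, the $k$-th element of $O_\xi$ is a constant or a strictly increasing function of $\xi$;
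\item replacing ordinals by means of the increasing bijection $O_0\to O_\xi$ gives a bijection $h_\xi:B_0\to B_\xi$.
\end{itemize}
The \textit{root} $R$ is the set of points of $B_0$ fixed by every $h_\xi$. The other points are called \textit{moving}.
\end{defn}

Each $h_\xi$ preserves the order, the extension relation and the kinds of entries, so it is a template isomorphism.

Suppose that the sets of a uniform sequence are contained in $L^\eta$. We define one more copy of $B_0$, which plays the role of a limit of the $B_\xi$ for $\xi<\theta$. Given a moving point $x\in B_0$, write
\[
h_\xi(x)=s\cat(\epsilon,\gamma_\xi)\cat w_\xi ,
\]
where $s\in R\cup\{\emptyset\}$ and $\gamma_\xi$ is strictly increasing. Let $\sigma=\sup_{\xi<\theta}\gamma_\xi$, so that $\sigma\leq\gamma_\theta<\eta$. We call $g=(s,\epsilon,\sigma)$ the \textit{class} of $x$. Let $\bar\epsilon=1$ if $\epsilon=-1$, and $\bar\epsilon=-1$ otherwise. Put
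\[
t_g=s\cat(\epsilon,\sigma)\cat(\bar\epsilon,\eta)
\qquad\text{and}\qquad
h_*(x)=t_g\cat(\epsilon,\gamma_0)\cat w_0 .
\]
This is a point of $L$, because $d(s)>\gamma_\theta\geq\sigma>\gamma_0$ when $\epsilon=0$. It belongs to $L^{\eta+1}\setminus L^\eta$. Let $h_*$ be the identity on $R$, and call $B_*=h_*[B_0]$ the \textit{copy at $\eta$}. We also refer to $h_\xi(x)$ and $h_*(x)$ as moving points of class $g$.

\begin{lemma}\label{copy}
In this situation, let $R\subseteq D\subseteq L^\eta$, where $D$ has size less than $\theta$ and is closed under nonempty initial segments. For all sufficiently large $\xi<\theta$, the map
\[
\pi:D\cup B_\xi\to D\cup B_*
\]
which is the identity on $D$ and sends $h_\xi(x)$ to $h_*(x)$ is a well-defined template isomorphism. In particular, $h_*$ is a template isomorphism.
\end{lemma}
\begin{proof}
For each class $g=(s,\epsilon,\sigma)$ we have $\mathrm{cf}(\sigma)=\theta$. So we can choose $b_g<\sigma$ above all ordinals less than $\sigma$ which occur in $D$ or as the last coordinate of a class. Take $\xi$ so large that $\gamma_\xi>b_g$ for every class $g$ and every point of that class. Define
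\[
H_g=\bigcup_{b_g<\gamma<\sigma}[s\cat(\epsilon,\gamma)]\;\cup\bigcup_{\eta\leq\eta'<\lambda}[s\cat(\epsilon,\sigma)\cat(\bar\epsilon,\eta')] .
\]
By the choice of $\bar\epsilon$, the set $H_g$ is convex. It is disjoint from $D$, and it contains all points of class $g$ in $B_\xi$ and in $B_*$.

The sets $H_g$ are pairwise disjoint. Indeed, let $y\in H_g\cap H_{g'}$, where $g'=(s',\epsilon',\sigma')$ and $s\subseteq s'$. If $s=s'$, then $\epsilon=\epsilon'$ and the intervals $(b_g,\sigma]$ and $(b_{g'},\sigma']$ meet, so $\sigma=\sigma'$. If $s\subsetneq s'$, then $s'\in D$, so $s'\notin H_g$ and therefore $s'=s\cat(\epsilon,\sigma)$. The next ordinal in $y$ is then at least $\eta$ because $y\in H_g$, and at most $\sigma'<\eta$ because $y\in H_{g'}$. This is impossible.

Since $\pi$ preserves the order inside each class, it is a well-defined order isomorphism. Write $A=D\cup B_\xi$ and $A'=D\cup B_*$. Fix $x\in A$, and abbreviate
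\[
N(r)=\pi[M(r,x)\cap A],\qquad N'(r)=M(r,\pi(x))\cap A' .
\]
It suffices to cover each $N(r)$ by finitely many sets $N'(r')$, and conversely. Only initial segments of points of $A$, respectively $A'$, need to be considered.

\begin{description}
\item[Case 1.] Let $r$ be a moving point of $B_\xi$. Its extensions in $A$ have the same class as $r$. The map $\pi$ sends them onto the extensions of $\pi(r)$ in $A'$, preserving the extension relation and the kinds of the later entries. Thus $N(r)=N'(\pi(r))$.

\item[Case 2.] Let $r\in D\cup\{\emptyset\}$. Suppose that $y\in B_\xi$ has class $(s,\epsilon,\sigma)$. The initial segments of $y$ in $D\cup\{\emptyset\}$ are those of $s$. The same is true of $\pi(y)$, with the possible addition of $s\cat(\epsilon,\sigma)$, which is not followed by a middle entry. Hence a point $y\in A$ extends a middle child of $r$ if and only if $\pi(y)$ does. Also, if $x$ and $y$ extend the same child of $r$, then so do $\pi(x)$ and $\pi(y)$. This gives $N'(r)\subseteq N(r)$.

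Now let $\pi(y)\in N(r)\setminus N'(r)$. Then $\pi(x)$ and $\pi(y)$ extend a common middle child $u=r\cat(0,\sigma)$ of $r$, while $x$ and $y$ do not. So at least one of $x,y$ has class $g=(r,0,\sigma)$. The points of class $g$ form an initial segment of $A'\cap[u]$, and $\pi(y)<\pi(x)$, so $y$ has class $g$. Thus $\pi(y)$ extends a middle child of $t_g$. If $\pi(x)$ extended the same child, then $x$ and $y$ would extend the same child of $r$. Therefore $\pi(y)\in N'(t_g)$. As $g$ is determined by $r$ and $x$, we get $N(r)\subseteq N'(r)\cup N'(t_g)$.

\item[Case 3.] The remaining initial segments of points of $A'$ have the form $s\cat(\epsilon,\sigma)\notin D$ or $t_g$, for a class $g=(s,\epsilon,\sigma)$. In the first case all extensions in $A'$ extend $t_g$, so $N'(s\cat(\epsilon,\sigma))=\emptyset$. In the second case $N'(t_g)$ is empty unless $\epsilon=0$. If $\epsilon=0$, then $N'(t_g)\subseteq N(s)$, because points extending the same moving child of $s$ of class $g$ are sent to points extending the same child of $t_g$.
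\end{description}

For the last assertion, take $D=R$ and note that $h_*=\pi\circ h_\xi$.
\end{proof}

\section{Forcing with clopen sets}\label{clopen}

We identify $2^\omega$ with $\mathcal{P}(\omega)$. All our iterands are subforcings of the following $\sigma$-centered forcing.

\begin{defn}
A \textit{stem} is a clopen set $U\subseteq 2^\omega$ with $\emptyset\in U$. Let $\QQ$ be the set of pairs $(U,F)$ such that $U$ is a stem and $F$ is a finite subset of $U$. The order is given by $(W,H)\leq(U,F)$ if $W\subseteq U$ and $H\supseteq F$.
\end{defn}

We define a forcing $\PP(A)$ for each $A\subseteq L$ by recursion on $\prec$. A \textit{real name over $A$} is a countable subset of $\omega\times\PP(A)$, regarded as a name for a subset of $\omega$. The definition depends on a \textit{labelling}, which declares every point of $L$ to be \textit{free} or \textit{restricted}. To a restricted point $x$ it assigns a set $C_x\in\J_x$ and a set $E_x$ of real names over $C_x$, both of size less than $\theta$. For a free point we put $C_x=\emptyset$. The labelling is arbitrary until section \ref{groups}.

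\begin{defn}\label{iteration}
The conditions in $\PP(A)$ are finite functions $p$ with $\dom p\subseteq A$. The empty function is a condition. If $x=\max(\dom p)$ and $p_0$ is the restriction of $p$ to the points below $x$, then $p\in\PP(A)$ if and only if there is $C\in\J_x$ with $C_x\subseteq C\subseteq A$ such that
\begin{itemize}
\item $p_0\in\PP(C)$;
\item $p(x)=(U,F)$, where $U$ is a stem and $F$ is a finite set of real names over $C$;
\item $F\subseteq E_x$ if $x$ is restricted;
\item $p_0\Vdash_{\PP(C)}F\subseteq U$.
\end{itemize}
We let $q\leq p$ if $\dom p\subseteq\dom q$ and, for each $x\in\dom p$, the pairs $p(x)=(U,F)$ and $q(x)=(W,H)$ satisfy $W\subseteq U$ and $H\supseteq F$.
\end{defn}

Clearly $B\subseteq A$ implies $\PP(B)\subseteq\PP(A)$, and $\PP(A)$ depends only on the labels of the points of $A$. A \textit{reduction} of $p$ to $\PP(B)$ is a condition $r\in\PP(B)$ all of whose extensions in $\PP(B)$ are compatible with $p$. Part (c) below is Brendle's notion of correctness \cite{Br05}. In its proof we use K\"onig's lemma to approximate a name by a real of a smaller model; compare \cite[Lemma 2.2]{Va}.

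\begin{lemma}\label{complete}
Let $A\subseteq L$ and $B,D\subseteq A$.
\begin{enumerate}[(a)]
\item Two conditions of $\PP(A)$ with the same stems on their common domain are compatible. Hence $\PP(A)$ is ccc.
\item $\PP(B)$ is a complete suborder of $\PP(A)$.
\item If $r$ is a reduction of $p\in\PP(B)$ to $\PP(B\cap D)$, then every $q\leq r$ in $\PP(D)$ is compatible with $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The second sentence of (a) follows from the first by the $\Delta$-system lemma. For (b) and (c) it is enough to prove the following, for all $B,D\subseteq A$.
\begin{enumerate}[(i)]
\item Conditions of $\PP(B)$ which are compatible in $\PP(A)$ are compatible in $\PP(B)$.
\item For every $p\in\PP(B)$ there is $r\in\PP(B\cap D)$ such that every $q\leq r$ in $\PP(D)$ is compatible with $p$.
\end{enumerate}
Indeed, (i) and (ii) give (b). To get (c), let $r_1\leq r$ be a reduction of $q$ to $\PP(B\cap D)$. Take $p'\leq p,r_1$ in $\PP(B)$, and let $r'$ be given by (ii) for $p'$. Then $r'$ and $r_1$ have a common extension in $\PP(B\cap D)$. So $r'$ and $q$ have a common extension in $\PP(D)$, and this extension is compatible with $p'$.

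We argue by induction on $\prec$, in two steps.

\medskip
\noindent\textbf{Step 1.} Assume that $A=C\cup\{x\}$, where $C\in\J_x$ and the lemma holds for $C$. Say that $x$ is \textit{active} in $B$ if $C_x\cup\{x\}\subseteq B$. If $x$ is not active in $B$, then $\PP(B)=\PP(B\cap C)$. If it is, then $B\cap C$ can be used as the witness in Definition \ref{iteration} for every condition of $\PP(B)$ with $x$ in its domain. Write conditions as $(p_0,U,F)$, with $U=2^\omega$ and $F=\emptyset$ when $x$ is not in the domain. Two conditions $(p_0,U,F)$ and $(q_0,W,H)$ of $\PP(B)$ are compatible in $\PP(B)$ if and only if
\begin{equation}\label{compat}
\text{some $t\leq p_0,q_0$ in $\PP(B\cap C)$ forces } F\cup H\subseteq U\cap W .
\end{equation}
Therefore (a) and (i) follow from (a) and (b) for $C$.

For (ii), let $p=(p_0,U,F)$, and let $r_0$ be a reduction of $p_0$ to $\PP_0=\PP(B\cap D\cap C)$. If $x$ is inactive in $B$ or in $D$, then $r=r_0$ works by (c) for $C$. So assume that $x$ is active in both. If $x$ is restricted, then $F$ consists of names over $C_x\subseteq B\cap D\cap C$. Hence $r_0$ forces $F\subseteq U$, and $r=(r_0,U,F)$ works, again by (c) for $C$.

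Suppose that $x$ is free and $F=\{\dot y_i \,|\, i<k\}$. Work in a $\PP_0$-extension whose generic filter contains $r_0$. Call a tuple $(\tau_i:i<k)\in(2^n)^k$ \textit{possible} if some $p'\leq p_0$ in $\PP(B\cap C)$ forces $\dot y_i\res n=\tau_i$ for all $i<k$, and $p'$ has a reduction in the generic filter. By genericity there are possible tuples for every $n$, and they form a finitely branching tree. By K\"onig's lemma this tree has a branch. Back in $V$, since $\PP_0$ is ccc, there are real names $\dot z_i$ over $B\cap D\cap C$ which $r_0$ forces to form a branch. As $U$ is clopen, $r=(r_0,U,\{\dot z_i \,|\, i<k\})$ is a condition.

Let $q=(q_0,W,H)\leq r$ belong to $\PP(D)$. Fix $n$ such that membership in $W$ depends only on the first $n$ digits. By the choice of the $\dot z_i$, there are a tuple $(\tau_i:i<k)$, a condition $p'\leq p_0$ in $\PP(B\cap C)$ and a condition $q'\leq q_0$ in $\PP(D\cap C)$ such that $q'$ extends a reduction of $p'$ to $\PP_0$ and
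\[
p'\Vdash\dot y_i\res n=\tau_i,\qquad q'\Vdash\dot z_i\res n=\tau_i\qquad\text{for all } i<k.
\]
By (c) for $C$, the conditions $p'$ and $q'$ have a common extension. It forces $\dot z_i\in W$, and hence $\dot y_i\in W$, for all $i<k$. By (\ref{compat}), applied to $A$, the conditions $p$ and $q$ are compatible.

\medskip
\noindent\textbf{Step 2.} Let $A\neq\emptyset$ be arbitrary, and assume the lemma for all $C\prec A$. Let $\mathcal{D}$ be the family of sets $C\cup\{x\}\subseteq A$ with $C\in\J_x$. By Step 1 the lemma holds for every member of $\mathcal{D}$. The family $\mathcal{D}$ is directed under inclusion, and
\[
\PP(B)=\bigcup_{S\in\mathcal{D}}\PP(B\cap S)
\]
for all $B\subseteq A$. This gives (a) and (i). For (ii), let $p\in\PP(B\cap S)$, and let $r$ be a reduction of $p$ to $\PP(B\cap D\cap S)$. Any $q\leq r$ in $\PP(D)$ belongs to $\PP(D\cap S')$ for some $S'\supseteq S$ in $\mathcal{D}$. Now apply (c) for $S'$ to the sets $B\cap S$ and $D\cap S'$.
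\end{proof}

In particular, if $x$ is free and $C\in\J_x$, then $\PP(C\cup\{x\})$ is equivalent to $\PP(C)*\dot\QQ$.

\begin{lemma}\label{small}
Every $p\in\PP(A)$ belongs to $\PP(B)$ for some $B\subseteq A$ of size less than $\theta$. Hence every real name over $A$ is a real name over such a set $B$.
\end{lemma}
\begin{proof}
Use induction on $\prec$. Let $x$, $C$, $p_0$ and $(U,F)$ be as in Definition \ref{iteration}. There is $C'\subseteq C$ of size less than $\theta$ such that $C_x\subseteq C'$, and $\PP(C')$ contains $p_0$ and the countably many conditions appearing in the names of $F$. By Lemma \ref{complete}(b), $p_0$ forces $F\subseteq U$ in $\PP(C')$. Thus $p\in\PP(C'\cup\{x\})$.
\end{proof}

Call $A$ \textit{closed} if $C_x\subseteq A$ for all $x\in A$. A \textit{support} is a closed set of size less than $\theta$ which is also closed under nonempty initial segments. Every set of size less than $\theta$ is contained in a support.

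An injection $h$ defined on $A$ acts recursively on conditions and real names over $A$: if $p(x)=(U,F)$, then $h(p)(h(x))=(U,h[F])$, and $h(\dot y)=\{(n,h(p)) \,|\, (n,p)\in\dot y\}$. A template isomorphism $h:A\to A'$ between closed sets is an \textit{isomorphism} if it sends free points to free points, and each restricted point $x$ to a restricted point with label $(h[C_x],h[E_x])$. In that case, by induction on $\prec$, it maps $\PP(B)$ isomorphically onto $\PP(h[B])$ for every $B\subseteq A$.

Let $A$ be a support and $\dot y$ a real name over $A$. Replace each ordinal occurring in the points of $A$ by its position among these ordinals, and apply this replacement to $A$, to the labels of its points and to $\dot y$. We call the result the \textit{type} of $(A,\dot y)$. Two pairs of the same type are related by an isomorphism. Types belong to $H(\theta)$, so by (\ref{ground}) we have

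\begin{cor}\label{types}
There are at most $\theta$ types. Moreover, $|\PP(A)|\leq\theta$ whenever $|A|<\theta$, and $|\PP(L)|\leq\lambda$.
\end{cor}

\section{Mad families}\label{mad}

The next notion was isolated by Mej\'ia \cite{Me19}, and it goes back to Miller's compactness argument for eventually different forcing \cite{Mi}. Brendle, Cardona and Mej\'ia \cite{BCM} used it to preserve generically added mad families.

\begin{defn}
A subset $Q$ of a forcing $\PP$ is \textit{Fr\'echet-linked} if for every sequence $(p_n:n\in\omega)$ in $Q$ there is $q\in\PP$ forcing that $p_n$ is in the generic filter for infinitely many $n$. We say that $\PP$ has property $(\star)$ if it is the union of fewer than $\theta$ Fr\'echet-linked sets.
\end{defn}

A Fr\'echet-linked subset of a complete suborder of $\PP$ is Fr\'echet-linked in $\PP$. Also, if $Q$ is Fr\'echet-linked and $\dot m$ is a name for a natural number, then there is $k$ such that no member of $Q$ forces $\dot m\geq k$.

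\begin{lemma}\label{star}
If $|A|<\theta$, then $\PP(A)$ has property $(\star)$.
\end{lemma}
\begin{proof}
Use induction on $\prec$. For $x\in A$, the family $\J_x\cap\mathcal{P}(A)$ has a cofinal subfamily of size less than $\theta$. Hence, for nonempty $A$, the forcing $\PP(A)$ is the union of fewer than $\theta$ complete suborders $\PP(C\cup\{x\})$ with $x\in A$, $C\subseteq A$ and $C\in\J_x$. Since $\theta$ is regular, it suffices to treat one of them. By induction $\PP(C)$ has property $(\star)$, and we may assume $C_x\subseteq C$. Fix a Fr\'echet-linked set $Q\subseteq\PP(C)$ and a stem $U$.

\begin{description}
\item[Case 1.] The point $x$ is restricted. There are fewer than $\theta$ finite sets $F\subseteq E_x$, so fix one. Let $(p_n,U,F)$, $n\in\omega$, be conditions with $p_n\in Q$. If $q\in\PP(C)$ forces that infinitely many $p_n$ are in the generic filter, then $(q,U,F)$ is a condition, and it forces the same about the $(p_n,U,F)$.

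\item[Case 2.] The point $x$ is free. Fix $k\in\omega$, and let $(p_n,U,F_n)$, $n\in\omega$, be conditions with $p_n\in Q$ and $F_n=\{\dot y^n_i \,|\, i<k\}$. Let $q\in\PP(C)$ force that the set $\dot N$ of those $n$ with $p_n$ in the generic filter is infinite. Since $U^k$ is compact, there are real names $\dot z_i$ over $C$ such that $q$ forces $(\dot z_i:i<k)$ to be the limit of a subsequence of the tuples $(\dot y^n_i:i<k)$, $n\in\dot N$. Then $q^*=(q,U,\{\dot z_i \,|\, i<k\})$ is a condition.

Let $(t,W,H)\leq q^*$ and $m\in\omega$. The set $W$ is open and $t$ forces that it contains each $\dot z_i$. So there are $n>m$ and $t'\leq t,p_n$ such that $t'\Vdash F_n\subseteq W$. The condition $(t',W,H\cup F_n)$ extends both $(t,W,H)$ and $(p_n,U,F_n)$. Hence $q^*$ forces that infinitely many $(p_n,U,F_n)$ are in the generic filter.
\end{description}

In both cases the conditions with $x$ in their domain are covered by fewer than $\theta$ Fr\'echet-linked sets.
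\end{proof}

\begin{lemma}\label{step}
Let $\PP$ have property $(\star)$, let $\dot X$ be a $\PP$-name for a subset of $\omega$, and let $\mathcal{A}$ be an infinite almost disjoint family of size less than $\theta$. There is $Y\in[\omega]^\omega$, almost disjoint from every member of $\mathcal{A}$, such that
\[
\Vdash\text{``if $\dot X$ is infinite, then it has infinite intersection with some member of $\mathcal{A}\cup\{Y\}$''.}
\]
\end{lemma}
\begin{proof}
Let $\mathcal{Q}$ be a cover of $\PP$ by fewer than $\theta$ Fr\'echet-linked sets. Given $Q\in\mathcal{Q}$, a finite $\mathcal{F}\subseteq\mathcal{A}$ and $n\in\omega$, let $\dot m$ name the least element of $\dot X\setminus(n\cup\bigcup\mathcal{F})$, or $0$ if this set is empty. Choose $k(Q,\mathcal{F},n)>n$ such that no member of $Q$ forces $\dot m\geq k(Q,\mathcal{F},n)$, and put
\[
S(Q,\mathcal{F},n)=[n,k(Q,\mathcal{F},n))\setminus\bigcup\mathcal{F}.
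\]
Consider the $\sigma$-centered forcing of triples $(a,n,\mathcal{F})$ with $a\subseteq n\in\omega$ and $\mathcal{F}\subseteq\mathcal{A}$ finite. An extension may increase $n$ and $\mathcal{F}$, and may add to $a$ numbers outside $n\cup\bigcup\mathcal{F}$. We can always make $n$ large and then add $S(Q,\mathcal{F},n)$ to $a$. Since $\mathfrak{p}=\theta$, Bell's theorem (see \cite{Blass}) provides a filter meeting any family of fewer than $\theta$ dense sets. So there is an infinite $Y$, almost disjoint from all members of $\mathcal{A}$, such that for all $Q\in\mathcal{Q}$ and $j\in\omega$ we have $S(Q,\mathcal{F},n)\subseteq Y$ for some $\mathcal{F}$ and some $n\geq j$.

Suppose that $p\in Q\in\mathcal{Q}$ forces that $\dot X$ is infinite, that it is almost disjoint from all members of $\mathcal{A}$, and that $\dot X\cap Y\subseteq j$. Take $\mathcal{F}$ and $n\geq j$ as above. Then $p$ forces $\dot X\setminus(n\cup\bigcup\mathcal{F})\neq\emptyset$, so some extension of $p$ forces that $\dot X$ meets $S(Q,\mathcal{F},n)\subseteq Y\setminus j$. This is a contradiction.
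\end{proof}

We can now argue as in Kunen's construction of a Cohen-indestructible mad family \cite[Chapter VIII]{Ku}.

\begin{cor}\label{preserved}
There is a mad family of size $\theta$ in $V$ which remains maximal after forcing with $\PP(L)$.
\end{cor}
\begin{proof}
By Corollary \ref{types} there is a list $(A_\alpha,\dot X_\alpha)$, $\omega\leq\alpha<\theta$, containing a pair of each type. Start with a partition $\{Y_n \,|\, n\in\omega\}$ of $\omega$ into infinite sets. At stage $\alpha$, obtain $Y_\alpha$ by applying Lemmas \ref{star} and \ref{step} to $\PP(A_\alpha)$, $\dot X_\alpha$ and $\{Y_\beta \,|\, \beta<\alpha\}$.

By Lemma \ref{small}, an infinite $X\subseteq\omega$ in the extension has a real name $\dot X$ over a support $A$. The pair $(A,\dot X)$ has the type of some $(A_\alpha,\dot X_\alpha)$. As $\PP(A)$ is a complete suborder of $\PP(L)$, the set $X$ has infinite intersection with $Y_\beta$ for some $\beta\leq\alpha$.
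\end{proof}

\section{Cofinitary groups}\label{groups}

It remains to choose the labelling. All points of $L^\mu$ are free. By recursion on $\eta\in[\mu,\lambda)$ we label the points of $L^{\eta+1}\setminus L^\eta$, in such a way that $L^{\eta+1}$ is closed. At stage $\eta$ the forcing $\PP(L^\eta)$ is already determined, and we treat at most one \textit{task}. There are two kinds of tasks.

\begin{description}
\item[T1.] A pair $(C,E)$, where $C\subseteq L^\eta$, $E$ is a set of real names over $C$, and $|C|,|E|<\theta$. To treat it, choose $\alpha<\mu$ with $C\subseteq I(\emptyset,\alpha)$, and let $x=\langle(0,\alpha),(1,\eta)\rangle$. Then $C\subseteq M(\emptyset,x)$. We make $x$ restricted, with label $(C,E)$.

\item[T2.] A uniform sequence $(B_\xi:\xi\leq\theta)$ of supports contained in $L^\eta$ such that every $h_\xi$ is an isomorphism. To treat it, form the copy $B_*$ at $\eta$. For each restricted moving point $x\in B_0$, we make $h_*(x)$ restricted, with label $(h_*[C_x],h_*[E_x])$. Since $h_*$ is a template isomorphism by Lemma \ref{copy}, induction on $\prec$ shows that these are legitimate labels.
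\end{description}

All other points of $L^{\eta+1}\setminus L^\eta$ are free. In T2 the root $R$ is closed. Indeed, if $x\in R$, then $h_\xi[C_x]=C_x$ for all $\xi$, and a moving point has $\theta$ different images, so $C_x\subseteq R$. Thus $h_*$ fixes the labels of the points of $R$, and $h_*:B_0\to B_*$ becomes an isomorphism.

As $\lambda^\theta=\lambda$, at most $\lambda$ tasks are available at each stage, and a task remains available at all later stages. By bookkeeping we arrange that each task is treated at cofinally many stages. Let $G$ be generic for the resulting forcing $\PP(L)$.

\begin{lemma}\label{p}
$V[G]\models\mathfrak{p}\geq\theta$.
\end{lemma}
\begin{proof}
Let $\{X_i \,|\, i<\nu\}$, with $\nu<\theta$, be a family in $V[G]$ whose finite intersections are infinite. Choose real names $\dot y_{i,n}$ for the sets $\omega\setminus(X_i\cup n)$, all over one set $C$ of size less than $\theta$, and let $E$ be the set of these names. By T1, some point $x$ has label $(C,E)$. Over $V[G\cap\PP(C)]$, the coordinate $x$ gives a generic filter for the conditions $(U,F)\in\QQ$ such that $F$ consists of sets $y_{i,n}$. Let $Z$ be the set of all $m$ such that some stem in this filter is contained in $\{y \,|\, m\notin y\}$.

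Given $(U,F)$, there are arbitrarily large $m\notin\bigcup F$, and we may replace $U$ by $\{y\in U \,|\, m\notin y\}$. Thus $Z$ is infinite. Given $(U,F)$ and $i<\nu$, we have $y_{i,n}\in U$ for all large $n$, because $U$ is a neighborhood of $\emptyset$. Adding $y_{i,n}$ to $F$ forces $Z\cap y_{i,n}=\emptyset$. Thus $Z\subseteq^*X_i$ for all $i<\nu$.
\end{proof}

\begin{lemma}\label{category}
$V[G]\models\nonM=\covM=\mu$.
\end{lemma}
\begin{proof}
For $\alpha<\mu$ let $V_\alpha=V[G\cap\PP(I(\emptyset,\alpha))]$. By Lemma \ref{small} and the regularity of $\mu$, every set of fewer than $\mu$ reals of $V[G]$ is contained in some $V_\alpha$. The point $x=\langle(0,\alpha)\rangle$ is free and $I(\emptyset,\alpha)\in\J_x$. So this coordinate gives a $\QQ$-generic filter over $V_\alpha$. Let $K_\alpha$ be the intersection of its stems.

Given $(U,F)$, every nonempty open set has a nonempty clopen subset disjoint from $F\cup\{\emptyset\}$, and this subset can be removed from $U$. So $K_\alpha$ is nowhere dense. Given $(U,F)$ and $y\in 2^\omega\cap V_\alpha$, we can add $y\setminus n$ to $F$ for a large $n$. So $2^\omega\cap V_\alpha$ is covered by the finite modifications of members of $K_\alpha$, and it is meager. This gives $\nonM\geq\mu$ and $\covM\leq\mu$.

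Define $c_\alpha\in 2^\omega$ by letting $c_\alpha(n)=1$ if and only if $K_\alpha$ has a member with least element $n$. Given $(U,F)$, take $n_0$ such that $\mathcal{P}(\omega\setminus n_0)\subseteq U$ and every nonempty member of $F$ meets $n_0$. For each $n<n_0$ such that $U$ has a member with least element $n$, add one such member to $F$. The new condition decides $c_\alpha\res n_0$. Any finitely many values $c_\alpha(n)$ with $n\geq n_0$ can still be chosen at will, by adding $\{n\}$ to $F$ or by removing from $U$ all sets with least element $n$. Hence $c_\alpha$ is a Cohen real over $V_\alpha$. This gives $\nonM\leq\mu$ and $\covM\geq\mu$.
\end{proof}

To handle all the variants of $\mathfrak{a}$ at once, we state the isomorphism-of-names argument of \cite{Sh,Br02} in a general form. If $\mathcal{H}$ is a Borel family of finite subsets of $2^\omega$, we say that $\mathcal{X}\subseteq 2^\omega$ is \textit{$\mathcal{H}$-discrete} if no subset of $\mathcal{X}$ belongs to $\mathcal{H}$.

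\begin{prop}\label{gap}
In $V[G]$, let $\mathcal{H}$ be a Borel family of finite subsets of $2^\omega$. If $\mathcal{X}$ is $\mathcal{H}$-discrete and $\theta<|\mathcal{X}|<\lambda$, then $\mathcal{X}$ is not a maximal $\mathcal{H}$-discrete set.
\end{prop}
\begin{proof}
Let $p\in G$ force that $(\dot z_\beta:\beta<\nu)$ is an injective enumeration of $\dot{\mathcal{X}}$ and that $\dot{\mathcal{X}}$ is $\dot{\mathcal{H}}$-discrete, where $\theta<\nu<\lambda$. Work in $V$. We may assume that $\dot z_\beta$ is a real name over a support $A_\beta$. Let $A$ be a support such that $p\in\PP(A)$ and a Borel code for $\dot{\mathcal{H}}$ has a real name over $A$. Since $\lambda$ is regular, all these supports are contained in some $L^{\eta_0}$.

Let $O(\beta)$ be the set of ordinals occurring in $A_\beta$. By Corollary \ref{types} and the $\Delta$-system lemma, there is $T\subseteq\nu$ of size $\theta^+$ such that the pairs $(A_\beta,\dot z_\beta)$ with $\beta\in T$ have the same type, the sets $O(\beta)$ with $\beta\in T$ form a $\Delta$-system, and the root of this system occupies the same positions in all of them. Color a pair $\beta<\beta'$ from $T$ with the least $k$ such that the $k$-th element of $O(\beta)$ is larger than the $k$-th element of $O(\beta')$, and with an extra color if there is no such $k$. Fewer than $\theta$ colors are used. The Erd\H{o}s--Rado theorem \cite{ER} states that $(2^{<\theta})^+\to(\theta+1)^2_\kappa$ for regular $\theta$ and $\kappa<\theta$. So there is a homogeneous increasing sequence $(\beta_\xi:\xi\leq\theta)$ in $T$. Its color must be the extra one, as there is no infinite decreasing sequence of ordinals.

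Hence the supports $B_\xi=A_{\beta_\xi}$ form a task of kind T2, and $h_\xi(\dot z_{\beta_0})=\dot z_{\beta_\xi}$ for all $\xi$. This task is treated at some stage $\eta\geq\eta_0$. Let $B_*$ be the copy at $\eta$, and let $\dot z_*=h_*(\dot z_{\beta_0})$. We show that for every finite $u\subseteq\nu$
\begin{equation}\label{new}
p\Vdash\text{``}\dot z_*\notin\{\dot z_\beta \,|\, \beta\in u\}\text{ and }\{\dot z_*\}\cup\{\dot z_\beta \,|\, \beta\in u\}\text{ is $\dot{\mathcal{H}}$-discrete''.}
\end{equation}
This proves that $\mathcal{X}$ is not maximal.

Let $R$ be the root of the uniform sequence, and let $D=A\cup R\cup\bigcup_{\beta\in u}A_\beta$. This is a support contained in $L^\eta$. Choose $\xi<\theta$ with $\beta_\xi\notin u$ for which Lemma \ref{copy} applies. The map $\pi:D\cup B_\xi\to D\cup B_*$ respects the labels, because it is the identity on the closed set $D$ and $\pi\circ h_\xi=h_*$. It therefore gives an isomorphism from $\PP(D\cup B_\xi)$ onto $\PP(D\cup B_*)$ which fixes $\PP(D)$ pointwise and sends $\dot z_{\beta_\xi}$ to $\dot z_*$.

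Statement (\ref{new}) holds in $\PP(L)$ with $\dot z_{\beta_\xi}$ in place of $\dot z_*$. By Lemma \ref{complete}(b) and Borel absoluteness, it holds in that form in $\PP(D\cup B_\xi)$. Applying $\pi$, we get (\ref{new}) in $\PP(D\cup B_*)$, and hence in $\PP(L)$.
\end{proof}

Putting these facts together gives the main result.

\begin{theorem}\label{main}
Let $\theta<\mu<\lambda$ be uncountable regular cardinals. Assume that $\mathfrak{p}=2^{\aleph_0}=\theta$ and $\lambda^\theta=\lambda$. Then there is a ccc forcing extension in which
\[
\mathfrak{p}=\mathfrak{b}=\mathfrak{a}=\theta\;<\;\nonM=\covM=\mu\;<\;\mathfrak{a}_e=\mathfrak{a}_p=\mathfrak{a}_g=\mathfrak{a}_s=2^{\aleph_0}=\lambda ,
\]
and every mad family has size $\theta$ or $\lambda$.
\end{theorem}
\begin{proof}
Work in $V[G]$. Lemma \ref{p} and Corollary \ref{preserved} give $\theta\leq\mathfrak{p}\leq\mathfrak{b}\leq\mathfrak{a}\leq\theta$, and Lemma \ref{category} gives $\nonM=\covM=\mu$. Since $\PP(L)$ is ccc and has size at most $\lambda$, we have $2^{\aleph_0}\leq\lambda$.

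Identify $\omega\times\omega$ with $\omega$. Let $\mathcal{H}$ consist of the finite sets which contain a non-permutation or generate a group that is not cofinitary. This family is Borel, and the maximal $\mathcal{H}$-discrete sets are exactly the maximal cofinitary groups. Such a group has size at least $\nonM=\mu>\theta$ by \cite{BSZ}, so it has size at least $\lambda$ by Proposition \ref{gap}. Therefore $\mathfrak{a}_g=2^{\aleph_0}=\lambda$.

The families defining $\mathfrak{a}_e$, $\mathfrak{a}_p$ and $\mathfrak{a}_s$ are likewise maximal discrete sets for Borel families of singletons and pairs, and they have size at least $\nonM$. So these cardinals are also equal to $\lambda$. Finally, Proposition \ref{gap} applies to mad families, and these have size at least $\mathfrak{a}=\theta$.
\end{proof}

\begin{cor}
Con$(\aleph_1<\mathfrak{a}<\nonM<\mathfrak{a}_g)$
\end{cor}
\begin{proof}
Start with GCH and force Martin's axiom with $2^{\aleph_0}=\aleph_2$. Then apply Theorem \ref{main} with $\theta=\aleph_2$, $\mu=\aleph_3$ and $\lambda=\aleph_4$.
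\end{proof}

\begin{thebibliography}{BCM21}

\bibitem[Bla10]{Blass} A. Blass, \textit{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem[Bre02]{Br02} J. Brendle, \textit{Mad families and iteration theory}, Logic and Algebra, Contemp. Math. 302, Amer. Math. Soc., 2002, 1--31.

\bibitem[Bre05]{Br05} J. Brendle, \textit{Templates and iterations. Luminy 2002 lecture notes}, RIMS K\^oky\^uroku 1423 (2005).

\bibitem[BCM21]{BCM} J. Brendle, M. A. Cardona and D. A. Mej\'ia, \textit{Filter-linkedness and its effect on preservation of cardinal characteristics}, Ann. Pure Appl. Logic 172 (2021), 102856.

\bibitem[BSZ00]{BSZ} J. Brendle, O. Spinas and Y. Zhang, \textit{Uniformity of the meager ideal and maximal cofinitary groups}, J. Algebra 232 (2000), 209--225.

\bibitem[ER56]{ER} P. Erd\H{o}s and R. Rado, \textit{A partition calculus in set theory}, Bull. Amer. Math. Soc. 62 (1956), 427--489.

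\bibitem[FM17]{FM} V. Fischer and D. A. Mej\'ia, \textit{Splitting, bounding, and almost disjointness can be quite different}, Canad. J. Math. 69 (2017), 502--531; arXiv:1508.01068.

\bibitem[FT15]{FT} V. Fischer and A. T\"ornquist, \textit{Template iterations and maximal cofinitary groups}, Fund. Math. 230 (2015), 205--236.

\bibitem[Kun80]{Ku} K. Kunen, \textit{Set Theory. An Introduction to Independence Proofs}, North-Holland, 1980.

\bibitem[Mej15]{Me15} D. A. Mej\'ia, \textit{Template iterations with non-definable ccc forcing notions}, Ann. Pure Appl. Logic 166 (2015), 1071--1109.

\bibitem[Mej19]{Me19} D. A. Mej\'ia, \textit{Matrix iterations with vertical support restrictions}, Proceedings of the 14th and 15th Asian Logic Conferences, World Scientific, 2019, 213--248.

\bibitem[Mil81]{Mi} A. W. Miller, \textit{Some properties of measure and category}, Trans. Amer. Math. Soc. 266 (1981), 93--114.

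\bibitem[She04]{Sh} S. Shelah, \textit{Two cardinal invariants of the continuum ($\mathfrak{d}<\mathfrak{a}$) and FS linearly ordered iterated forcing}, Acta Math. 192 (2004), 187--223.

\bibitem[Val24]{Va} D. Valderrama, \textit{Cardinal invariants related to density}, arXiv preprint, 2024.

\end{thebibliography}

\end{document}
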